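\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rv}{\mathcal{R}_v}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\huge\textsf{The Random Phase of Crackling Noise in Fractional Percolation}}

\vspace{1cm}

\noindent\textsf{In fractional percolation the largest cluster climbs a staircase of jumps. Simulations indicate that this staircase stays random in the thermodynamic limit, and the randomness has been attributed to amplified critical fluctuations. Here we prove non-self-averaging for the original network model, for every sufficiently small target fraction $f$ and at every supercritical link density. The heights of the staircase are fixed by a single phase, and every interval of phases occurs with probability bounded away from zero. Critical fluctuations do not determine this phase. It is still undecided when the largest cluster has $N^{3/4-\eta}$ nodes and is frozen at $N^{3/4+\eta}$ nodes, where $\eta\to0$ as $f\to0$. For arbitrary $f$ we prove the geometric form of the staircase, and we derive non-self-averaging from power law bounds on the critical cluster size distribution.}

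\vspace{1cm}

Large systems usually behave alike from sample to sample. Systems that crackle can be an exception, because they respond to slow driving in discrete events of widely varying size \cite{sethna}. Schr\"oder, Ebrahimnazhad Rahbari and Nagler proposed fractional percolation as a minimal model of this behaviour \cite{source}. Three nodes are drawn at a time, and the largest of their clusters may merge only with a cluster that has at least a fixed fraction of its size. The case $f=1$ is the Devil's staircase model of Nagler, Tiessen and Gutch \cite{ntg}. The main claim of Ref.~\cite{source}, supported by a heuristic argument and by simulations, is that the jumps of the order parameter remain random as the number of nodes $N$ diverges.

Riordan and Warnke reported non-self-averaging for two related rules, also on the basis of simulations and heuristics \cite{rwnsa}. Later work described the discrete scale invariance of the staircase \cite{dsi}. It also gave numerical evidence for a staircase that is deterministic, so fractional growth alone should not be expected to produce randomness. The accepted explanation is that fluctuations at the critical point select the staircase \cite{rwnsa,source,review}. Rigorous results cover continuity at the threshold \cite{rwcont}, the subcritical regime \cite{rwsub}, and bounded-size rules \cite{rwbounded,kang}. Artificial rules without a scaling limit are easy to construct \cite{rwnsa}, but we know of no published proof of non-self-averaging for any of the staircase models.

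Is the staircase really random? Which staircases occur, and when is the choice made? We answer these questions for small $f$, without modifying the model. The proof has three parts: (i) a threshold mechanism that bounds the excess of each jump over its minimal size, (ii) a freezing mechanism that makes these excesses summable beyond a crossover scale, and (iii) a steering mechanism that reaches any prescribed phase at the crossover, at a bounded cost in probability.

\section*{Results}

\paragraph{Network model}
Fix $0<f\le1$ and begin with $N$ isolated nodes. In each step three distinct nodes are drawn uniformly. A pair of them, in clusters of sizes $a\ge b$, has score $fa-b$. A pair of minimal score is linked, with ties broken at random. The link density $p$ is the number of steps divided by $N$. (The rule of Ref.~\cite{source} for the last two clusters plays no role at bounded $p$.)

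Let $S_1\ge S_2\ge S_3$ be the three largest cluster sizes, and put
\[
\theta=\frac{f}{1+f}\le\frac12,\qquad r=1+\theta,\qquad \Sigma=S_1+S_2+S_3 .
\]
We write whp for `with probability tending to one as $N\to\infty$'. Constants $c,C>0$ do not depend on $N$ and may change from line to line. Let $T_k$ be the fraction of nodes in clusters larger than $k$. With sums running over clusters $B$, define
\[
\chi=\frac1N\sum_B|B|^2,\qquad n_k=\frac1{Nk}\sum_{|B|\le k}|B|^2,\qquad u_k=n_k+T_k,\qquad w_k=ku_k .
\]
Thus $w_k$ is the average of $\min(|B_v|,k)$ over nodes $v$, where $B_v$ is the cluster of $v$. The quantity $u_k$ increases with time and decreases with $k$.

We use two theorems of Riordan and Warnke.
\begin{itemize}
\item[(RW1)] There is $p_c\in(0,1]$ such that $\chi$ has a finite limit in probability and whp $S_1=O(\log N)$ for $p<p_c$, whereas $\chi\to\infty$ in probability for $p\ge p_c$ \cite[Theorem 1]{rwsub}.
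\item[(RW2)] For each $\gamma>0$ there is $k_\gamma$, independent of the three-node rule, such that whp $T_{k_\gamma}\le(S_1+S_2)/N+\gamma$ throughout any bounded range of $p$ \cite[Theorem 2 and Remark 9]{rwcont}.
\end{itemize}

\paragraph{Non-self-averaging}
The relative variance of the order parameter and the \emph{phase} of the staircase are
\[
\Rv=\frac{\langle S_1^2\rangle-\langle S_1\rangle^2}{\langle S_1\rangle^2},\qquad \Phi=\log_r(S_1/N)\bmod 1 .
\]
The first theorem makes rigorous the threshold mechanism described in Refs.~\cite{source,ntg,dsi}.

\begin{theorem}\label{t1}
Let $0<f\le1$ and $\gamma>0$. Whp, throughout any bounded range of $p$, we have $S_2\le\theta S_1+\gamma N$, and every jump of $S_1$ that ends at a size of at least $\gamma N$ multiplies $S_1$ by a factor in $[r,r+\gamma]$.
\end{theorem}

In the limit the jump heights therefore form a geometric progression, which is the law $D(s)\sim1/s$ of Ref.~\cite{source}, and $\Phi$ is conserved along the staircase. Our main results concern the distribution of $\Phi$.

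\begin{theorem}\label{t2}
There is $f_0>0$ such that the following statements hold for $0<f\le f_0$. They also hold for any $f\in(0,1]$ that satisfies condition {\rm(R)} below.
\begin{itemize}
\item[(a)] For $p>p_c$ there is a giant cluster: $\lim_{\gamma\to0}\liminf_N\PP(S_1(p)\ge\gamma N)=1$.
\item[(b)] For each $\ell\in(0,1]$ there is $c(f,\ell)>0$ such that, for each $p>p_c$ and all large $N$, every arc $I$ of length $\ell$ satisfies $\PP(\Phi(p)\in I)\ge c(f,\ell)$.
\item[(c)] There is $c(f)>0$ such that $\liminf_N\Rv(p)\ge c(f)$ for all $p>p_c$.
\item[(d)] Let $p$ be sufficiently large, and let $p'$ be sufficiently large given $p$. Whp $S_1$ jumps at most once in $(p,p']$, and the probability of such a jump stays bounded away from $0$ and $1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Let $0<\eta<1/4$, let $f$ be sufficiently small given $\eta$, and let $p>p_c$. Theorem~\ref{t2}(b) remains true if the arc $I$ is any function of the history up to the first time that $S_1\ge N^{3/4-\eta}$. In contrast, the phase at the first time that $S_1\ge N^{3/4+\eta}$ differs from $\Phi(p)$ by $o(1)$ in probability.
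\end{theorem}

\paragraph{Fractional growth mechanism}
We pass to continuous time $t$ by giving each triple of nodes a Poisson clock of rate $N^{-2}$. Link density $p$ is whp reached at time $6p+o(1)$. We work up to a fixed time $t_{\max}$, on which constants may depend.

Consider a triple with cluster sizes $a\ge b\ge z$. The first two are preferred to the last two exactly when $z<(1+f)(b-\theta a)$. Call a merger of clusters of sizes $a\ge b$ \emph{direct} if $b\ge\theta a$, and \emph{assisted} otherwise. As observed in Ref.~\cite{source}, an assisted merger requires the third node to lie in a cluster larger than $a$. Counting triples gives:
\begin{itemize}
\item[(G1)] Two clusters of sizes $a\ge b$ merge at rate at most $ab/N$. If $b<\theta a$, the rate is at most $abT_a/N$.
\item[(G2)] If $(1+f)(b-\theta a)>1$, they merge whenever they are drawn together with an isolated node.
\end{itemize}
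In particular, a merger of the largest cluster multiplies its size by at least $r$.

\paragraph{Single event analysis}
A \emph{counter} assigns a value $g\in[0,J]$ to each possible merger in each state. Let $G(s,t)$ be the sum of these values over the mergers in $(s,t]$, and let $\dot G$ be its expected rate of increase in the current state.

\begin{lemma}\label{conc}
Fix $0<\vartheta\le1/2$. For large $N$, with probability at least $1-N^{-10}$,
\[
\Big|G(s,t)-\int_s^t\dot G\Big|\le\vartheta\int_s^t\dot G+J\log^2N\qquad\text{for all }s<t .
\]
\end{lemma}

\begin{proof}
Scale to $J=1$. For $\lambda=\pm\vartheta$ we have $e^{\lambda g}-1\le(\lambda+\lambda^2)g$, so $\exp(\lambda G-(\lambda+\lambda^2)\int\dot G)$ is a supermartingale. Start it at time $0$ and at each of the fewer than $N$ merger times. Each copy ever exceeds $N^{12}$ with probability at most $N^{-12}$. For general $s$, use the next merger time for the upper bound on $G$ and the previous one for the lower bound.
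\end{proof}

Let $\G$ be the event that at least $\rho N$ nodes are isolated at time $t_{\max}$, where $\rho=e^{-t_{\max}}$, and that Lemma~\ref{conc} holds for all the counters we use. These are the increments of $u_k$ for integers $k\le N$ and the $O(\log^2N)$ counters of the Supplementary Notes. A node is never drawn with probability at least $e^{-t_{\max}/2}$, so Chebyshev's inequality and Lemma~\ref{conc} show that $\G$ holds whp.

A merger changes $u_k$ by at most $2k/N$. Only nodes in clusters of size at most $k$ contribute, and each contributes at most $\min(a/k,1)/N$ when its cluster joins one of size $a$. By (G1), $\dot u_k\le kn_ku_k$. Hence on $\G$
\begin{equation}\label{ugrow}
u_k(t)-u_k(s)\le(1+\vartheta)\int_s^tkn_ku_k+\frac{2k\log^2N}{N}.
\end{equation}

We also need a lower bound on merging. Let $W$ be a set of nodes in clusters larger than $k\ge2$, and suppose that at least $\rho N$ nodes are isolated. Sort the clusters that meet $W$ into size bins $[k_j,k_{j+1})$, where $k_j=(3/2)^jk$. Call a bin \emph{crowded} if it contains at least two of them. Let $W_j$ be the number of nodes of $W$ in bin $j$, and let $W_{\rm cr}$ be the total over crowded bins.

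Two clusters in the same bin satisfy (G2), and merging enlarges each by a factor of at least $5/3$. In a crowded bin, the possible partners of a given cluster have total size at least $W_j/3$. So $\Psi=\sum_{v\in W}|B_v|^{-1/2}$, which never increases, has drift
\begin{equation}\label{cascade}
\dot\Psi\le-\frac cN\sum_{j\text{ crowded}}k_j^{1/2}W_j^2\le-\frac cN\,k^{1/2}\,W_{\rm cr}^2 ,
\end{equation}
by the Cauchy--Schwarz inequality. Weights of this kind are familiar from proofs of gelation \cite{emp}.

\paragraph{Blocking}
To estimate the probability of special histories, we switch off some clocks. A \emph{blocking strategy} uses the past to declare each moment free or blocked, and to choose a size $k_{\rm b}\ge1$. While the process is blocked, it ignores every triple made of a node of the largest cluster, a node of the second largest cluster, and a node of a third cluster larger than $k_{\rm b}$.

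Suppose that the time integral of the total ignored rate never exceeds a constant $\Gamma$. The law $\tilde\PP$ of the modified process then has density at most $e^\Gamma$ with respect to $\PP$. Indeed, the density is zero if an ignored triple occurs, and otherwise it is the exponential of that integral. So, for every event $E$,
\begin{equation}\label{cost}
\PP(E)\ge e^{-\Gamma}\,\tilde\PP(E).
\end{equation}
In particular $\G$, defined with the original rates, also holds whp under $\tilde\PP$, as does every other whp event.

Define the \emph{capacity} and its running maximum by
\[
V=\begin{cases}\min(S_1+S_2,\ rS_1)&\text{when free,}\\ S_1+rS_2&\text{when blocked,}\end{cases}
\qquad V^*(t)=\sup_{s\le t}V(s).
\]
Always $S_1\le\min(S_1+S_2,rS_1)\le V\le\frac52S_1$. Without blocking, $V^*=V$.

\paragraph{Threshold mechanism}
The next lemma is a sprinkling argument in the spirit of Ref.~\cite{rwcont}. It shows that the capacity soon catches up with the mass in large clusters.

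\begin{lemma}\label{collect}
Let $0<\eps\le1/4$. At a stopping time, let $W$ be a set of $yN\ge2/\eps$ nodes in clusters larger than $k\ge2$. Under any blocking strategy, the expected further time until $V\ge(1-\eps)yN$, or until fewer than $\rho N$ nodes are isolated, is at most
\[
C\eps^{-8}\Big(\frac1{ky}+\frac1{Ny^3}\Big).
\]
\end{lemma}

\begin{proof}
Consider only times before either event, so that all clusters are smaller than $yN$. Initially $\Psi\le yNk^{-1/2}$. The triples used in (\ref{cascade}) contain an isolated node and are never ignored. The expected total time with $W_{\rm cr}\ge\eps yN/4$ is therefore at most $C/(\eps^2ky)$.

Call a cluster \emph{heavy} if it contains at least $h=c\eps^2yN$ nodes of $W$. For small $c$, the other clusters in uncrowded bins contain at most
\[
\sum_{k_j\le yN}\min(h,k_{j+1})\le\sum_{k_j\le yN}(hk_{j+1})^{1/2}\le\eps yN/4
\]
nodes of $W$. Whenever $W_{\rm cr}<\eps yN/4$, the heavy clusters thus have total size at least $(1-\eps/2)yN$. Since $V<(1-\eps)yN$, there are at least two of them.

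Case (i): There are exactly two, of sizes $a\ge b$. The bound on $V$ forces $ra<(1-\eps)yN$. Hence $b-\theta a=a+b-ra>\eps yN/2\ge1$, and (G2) applies.

Case (ii): The process is blocked, and there are exactly three, of sizes $S_1$, $S_2$ and $z$. Then $z-\theta S_2=S_1+S_2+z-V>1$, and (G2) applies to the last two.

Case (iii): In every other situation there are three heavy clusters whose triples are not ignored. Each such triple merges two of them.

In all cases two heavy clusters merge at rate at least $\rho h^3/N^2$. This happens at most $yN/h$ times, because the minimal heavy clusters in the merger history are disjoint. These periods last at most $yN^3/(\rho h^4)=C\eps^{-8}/(Ny^3)$ in expectation.
\end{proof}

\begin{lemma}\label{track}
Let $0<\lambda\le\eps\le1/100$ and $0<x\le1$, and let $k\ge2$ be an integer with $k\log^2N\le\eps xN/4$. Condition on the history up to a stopping time at which $u_k<x$. Let $\zeta$ be the first time from then on with $n_k>\lambda x$, or $t_{\max}$ if that is earlier. Under any blocking strategy, the probability that $\G$ holds but
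\begin{equation}\label{star}
(1-5\eps)\,\Sigma(t)\le V^*(t-)
\end{equation}
fails for some $t<\zeta$ with $2xN\le\Sigma(t)<4xN$ is at most $C\eps^{-10}\lambda\,(1+k/(Nx^2))$.
\end{lemma}

\begin{proof}
For each level $y=x+i\eps x<4x$, $i=0,1,\dots$, let $\sigma_y$ be the first time with $u_k\ge y$. Put $\tau=\eps/(15\lambda kx)$. If $\sigma_y<\zeta$, then $y-\eps x\le T_k\le u_k\le y+\eps x$ at that time. By Lemma~\ref{collect} and Markov's inequality, except with the stated probability,
\[
V^*(\sigma_y+\tau)\ge(1-\eps)(y-\eps x)N\ge(y-5\eps x)N
\]
for all levels with $\sigma_y+\tau<\zeta$. By (\ref{ugrow}), applied while $u_k\le5x$, we also have $u_k(t)\le y+2\eps x$ whenever $t\le\sigma_y+\tau$ and $t<\zeta$.

Given $t$ as in the statement, choose the level $y$ with $4\eps x\le\Sigma(t)/N-y<5\eps x$. Then $u_k(t)\ge(\Sigma(t)-3k)/N\ge y+3\eps x$, so $\sigma_y+\tau<t$. Hence $V^*(t-)\ge\Sigma(t)-10\eps xN$, which implies (\ref{star}).
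\end{proof}

Suppose that (\ref{star}) holds at a jump of $S_1$ from $S$ to $S'$, and that $V^*(t-)\le rS$. Then $\Sigma(t)\le(r+8\eps)S<2S$. So the largest cluster was not overtaken but took part in the merger, and
\begin{equation}\label{step}
rS\le S'\le\Sigma(t)\le(r+8\eps)S .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $x,\eps,\lambda$, and put $\gamma'=\lambda x/3$ and $k=\lceil k_{\gamma'}/\gamma'\rceil$. By (RW2), whp at all times up to $t_{\max}$,
\[
n_k\le k_{\gamma'}/k+T_{k_{\gamma'}}-T_k\le2\gamma'+2k/N\le\lambda x .
\]
Apply Lemma~\ref{track} from time $0$, without blocking. Since $\lambda$ is arbitrary, whp (\ref{star}) holds whenever $2xN\le\Sigma<4xN$. Finitely many $x$ cover the range $\Sigma\ge\gamma N$. For $\eps\le\gamma/8$, the two claims follow from (\ref{star}) and (\ref{step}).
\end{proof}

\paragraph{Power law bounds at the critical point}
To follow the staircase down to sizes $o(N)$, we need two further inputs. The first says that intermediate cluster sizes carry little mass. It holds for all $f$ and is proved in Supplementary Note 1.

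\begin{lemma}\label{decay}
There are $\omega\in(0,1]$ and $c_0>0$ such that the following holds on $\G$. Let $k_0$ and $R$ be powers of two, let $t'\le t_{\max}$, and suppose that
\[
u_{k_0}(t')\le\mu_0,\qquad R\mu_0+\frac{R^2k_0\log^2N}{N\mu_0}\le c_0 .
\]
Then $n_{Rk_0}(t)\le2\mu_0R^{-\omega}$ for all $t\le t'$.
\end{lemma}

The second input is a regularity condition.
\begin{itemize}
\item[(R)] There are constants $\alpha\in(0,1/2]$ and $C_0\ge1$, sizes $k_*=k_*(N)$, and stopping times $t_*$ tending to $6p_c$ in probability, such that whp at time $t_*$ we have $Nu_{k_*}^2\le k_*$ and
\[
C_0^{-1}(k'/k)^{\alpha}\le w_{k'}/w_k\le C_0(k'/k)^{1-\alpha}\qquad(1\le k\le k'\le k_*).
\]
\end{itemize}
This is weaker than the usual scaling hypothesis, which asserts that $w_k$ is of order $k^{3-\tau_F}$ up to $k\sim N^{1/(\tau_F-1)}$, for a Fisher exponent $2<\tau_F<3$. In Supplementary Note 2 we prove (R) for small $f$, in the following form.

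\begin{lemma}\label{crit}
Let $0<\eps\le10^{-4}$, and let $f$ be sufficiently small given $\eps$. Let $t_*$ be the first time with $\chi\ge N^{0.3}$. Then $t_*\to6p_c$ in probability, and whp at time $t_*$
\[
C^{-1}(k'/k)^{1/2-3\eps}\le w_{k'}/w_k\le C(k'/k)^{1/2+3\eps}\qquad(1\le k\le k'\le N^{0.55}).
\]
Since $w_1=1$, condition {\rm(R)} follows with $\alpha=1/3$ and $k_*=N^{0.55}$.
\end{lemma}

\paragraph{Freezing mechanism}
Assume (R), take $t_{\max}=8$, and condition on a history up to $t_*\le7$ that satisfies the bounds in (R). A star on $u$ or $w$ marks its value at $t_*$. For $u^*_{k_*}\le x\le1$, define $\kappa=\kappa(x)$ by $u^*_\kappa=x$, and put
\[
\delta=\frac1{\kappa x},\qquad K(x)=Nx^3\delta=\frac{Nx^2}{\kappa}.
\]
Here $\delta$ will be the time scale on which $S_1$ grows to $xN$. Up to a constant, $K$ is the expected number of triples drawn in that time from a set of $xN$ nodes.

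Condition (R) gives $\kappa(2x)\ge c\kappa(x)$ and $1/x\le\kappa\le(C_0/x)^{1/\alpha}$. Thus $K$ is continuous and increasing, and
\[
4K(x)\le K(2x)\le CK(x),\qquad K(u^*_{k_*})\le1,\qquad K(x)\ge cNx^{2+1/\alpha}.
\]
Fix a large constant $K_0$, and define the \emph{crossover} $x_0$ by $K(x_0)=K_0$. Then $x_0\le N^{-c}$. The constants $c,C$ below do not depend on $K_0$. For $x_0\le x\le1/K_0$, set
\[
Z=\min(K,1/x)\ge K_0,\qquad \nu=\alpha\omega/50,\qquad \eps=Z^{-\nu},\qquad t_x=t_*+\delta/\eps .
\]
Since $\max(K,1/x)\ge N^c$ and $\delta=1/w^*_\kappa\le C_0x^\alpha$, we have
\begin{equation}\label{scales}
Nx/\kappa=K/x\ge ZN^c,\qquad t_x-t_*\le C_0x^{\alpha-\nu}<1 .
\end{equation}
The following three estimates hold on $\G$, under any blocking strategy that acts after $t_*$.

(i) \emph{Except with probability $C\eps$, we have $S_1(t_x)>4xN$.} Take $k=\kappa(50x)$ and $k'=(2C_0)^{-1/\alpha}k\ge c\kappa$. At time $t_*$ we have $w_k\le w_{k'}+kT_{k'}$ and $w_{k'}\le w_k/2$, so $T_{k'}\ge25x$. Apply Lemma~\ref{collect}, with $1/4$ in place of $\eps$, to $\lceil20xN\rceil$ of these nodes. The expected time until $V\ge15xN$, and hence $S_1\ge6xN$, is at most $C\delta(1+1/K)$. Markov's inequality gives the claim.

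(ii) \emph{Let $k_0$ be the largest power of two with $C_0(k_0/\kappa)^\alpha\le\eps/40$. Then}
\[
u_{k_0}(t_x)\le\mu_0:=2\kappa x/k_0\le Cx\eps^{-1/\alpha}.
\]
Such a $k_0\ge1$ exists because $\kappa\ge Z$. We have $x\le u^*_{k_0}\le\mu_0/2$, and (R) gives $w^*_{k_0}\le\eps/(40\delta)$. Until $u_{k_0}$ has doubled, (\ref{ugrow}) and (\ref{scales}) bound its increase on $[t_*,t_x]$ by $6u^*_{k_0}w^*_{k_0}\delta/\eps+o(x)<u^*_{k_0}$. So it does not double.

(iii) \emph{Except with probability $C\eps$, inequality (\ref{star}) holds whenever $2xN\le\Sigma<4xN$.} Let $R$ be the largest power of two not exceeding $Z^{1/4}$, and put $k=Rk_0$. By (ii) and (\ref{scales}), Lemma~\ref{decay} applies. Up to time $t_x$ it gives
\[
n_k\le CxZ^{\nu/\alpha-\omega/4}\le\eps^{11}x .
\]
Moreover $\kappa<k\le Z^{1/4}\kappa$. Hence $u^*_k<x$, $k\le Nx^2$, and $k\log^2N=o(\eps xN)$. Now apply Lemma~\ref{track} with $\lambda=\eps^{11}$. By (i), all relevant times precede $t_x\le\zeta$.

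Put $\eps_0=K_0^{-\nu}$. Over the scales $x=2^ix_0\le1/K_0$, the numbers $\eps\le K^{-\nu}+x^\nu$ sum to at most $C\eps_0$. Fix $p>p_c$. Let $\mathcal E$ be the event that (i)--(iii) hold at all these scales, and that the conclusion of Theorem~\ref{t1} holds up to time $6p+1$ with $\gamma=K_0^{-2}$. For any strategy with bounded $\Gamma$,
\begin{equation}\label{good}
\tilde\PP(\mathcal E)\ge1-C\eps_0-o(1).
\end{equation}

On $\mathcal E$, consider the jumps that end at a size of at least $2x_0N$ and satisfy $V^*(t-)\le rS_1(t-)$. By (\ref{step}), each scale contains at most $C$ of them, and each moves $\Phi$ by at most $C\eps$. Beyond the last scale there are at most $C\log K_0$ jumps, and each moves $\Phi$ by at most $CK_0^{-2}$. Therefore
\begin{equation}\label{freeze}
\text{these jumps together move $\Phi$ by at most $C\eps_0$.}
\end{equation}

\paragraph{Steering mechanism}
We now construct a strategy that leads the phase into a given arc $I$. The idea is to hold the second largest cluster just below the threshold until it crosses in one large merger.

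Let $\sigma_0$ be the first time with $S_1\ge2x_0N$. It is later than $t_*$, because $S_1(t_*)\le\max(\kappa(x_0),x_0N)=x_0N$. The arc $I$ may depend on the history up to $\sigma_0$. Choose $D\in[1,2)$ such that $\Phi(\sigma_0)+D$ is the centre of $I$ modulo one. Fix an integer $n$, depending only on $f$, with $r^{2/n}-1/r<\theta$, and put
\[
\beta=r^{D/n}-1/r,\qquad\text{so that}\qquad \theta/r<\beta<\theta,\qquad 1+r\beta=r^{1+D/n}.
\]
Take $K_0$ so large that, for every $D$, we have $\beta+20\eps_0<\theta$ and $100\eps_0<\beta$.

The strategy acts in $n$ consecutive \emph{stages}, beginning at $\sigma_0$. A stage lasts from one jump of $S_1$ to the next. In a stage with $S_1=S$, we block exactly when
\begin{equation}\label{window}
\beta S\le S_2\le(\beta+20\eps_0)S .
\end{equation}

To bound the cost, let $x_1=2^{n+1}x_0$, and let $k_0,\mu_0,\delta,\eps$ belong to this scale. Take $k_{\rm b}=k_0$, and allow blocking only while $t<t_{x_1}$ and $u_{k_0}\le\mu_0$. A jump at most doubles $S_1$, so $S_1\le2x_1N$ through the end of the last stage. On $\mathcal E$, all stages therefore end before $t_{x_1}$, and the restriction has no effect. An ignored triple has all its nodes in clusters larger than $k_0$. So the integrated ignored rate is at most
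\[
N\mu_0^3\,\delta/\eps\le CK(x_1)\,\eps^{-1-3/\alpha}\le\Gamma ,
\]
where $\Gamma$ depends on $K_0$ but not on $N$, since $K(x_1)\le CK_0$.

While the process is blocked, an assisted merger can add to the second largest cluster only a cluster of size at most $k_0$. By (G1), such mergers add nodes at rate at most $S^2k_0\mu_0/N=2S^2/(N\delta)$. Their expected total is at most $8x_1^2N/\eps=o(x_0N)$. Whp it is less than $\eps_0x_0N$, and we include this in $\mathcal E$.

We claim that on $\mathcal E$ each stage starts with $\Sigma,V^*\le(1+50\eps_0)S$ and ends with a jump to a size $S'$ satisfying
\begin{equation}\label{steer}
(1+r\beta)S\le S'\le(1+r\beta+50\eps_0)S .
\end{equation}
The starting condition holds at $\sigma_0$ by (\ref{step}). Suppose that it holds for some stage. During that stage $V^*\le(1+r\beta+30\eps_0)S$, by (\ref{window}) and $r\beta>\theta$. So (\ref{star}) gives
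\begin{equation}\label{cap}
\Sigma\le(1+r\beta+50\eps_0)S<(1+2\beta)S<2S
\end{equation}
up to and including the final jump. The largest cluster is therefore not overtaken, and the stage can end only after $S_2$ has reached $\theta S$.

Before $S_2$ reaches $\beta S$, we have $V^*\le(1+\beta)S$. By (\ref{star}), $S_2$ enters the window (\ref{window}) at a size of at most $(\beta+8\eps_0)S$. From then on, (\ref{cap}) gives $S_3<\beta S$. So the same cluster remains second, and it is the only possible partner of the largest. Assisted mergers cannot carry it out of the window. It must therefore undergo a direct merger with a smaller cluster, which raises its size to at least $r\beta S$. Together with (\ref{cap}), this proves (\ref{steer}) and the starting condition of the next stage.

After the last stage, $\Phi$ is within $C\eps_0$ of the centre of $I$, and $V^*\le rS_1$ from then on. By (\ref{freeze}), $\Phi$ stays within $C\eps_0$ of the centre on the whole interval $[t_{x_1},6p+1]$. By (\ref{scales}), $t_{x_1}\to6p_c$ in probability.

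\paragraph{Random staircases}
We can now prove the main theorems.

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{crit} it is enough to assume (R). Part (a) follows from estimate (i) and (\ref{scales}), applied without blocking to a small constant $x$.

For (b), choose $K_0$ so large that the final phase error is less than $\ell/2$ and the right side of (\ref{good}) exceeds $1/2$. By (\ref{cost}), $\PP(\Phi(p)\in I)\ge e^{-\Gamma}/2-o(1)$. The constant $\Gamma$ does not depend on $p$.

For (c), let $I$ be the arc of length $1/2$ opposite to $\log_r(\langle S_1\rangle/N)$. If $\Phi\in I$, then $|S_1/\langle S_1\rangle-1|\ge1-r^{-1/4}$. Hence, for large $N$,
\[
\Rv(p)\ge c(f,\tfrac12)\,(1-r^{-1/4})^2>0 .
\]

For (d), note that while $S_1+S_2<(1-\gamma)N$, a step draws three different clusters with probability at least $\gamma^2$. There are fewer than $N$ mergers, so whp this period ends before $p=2/\gamma^2$. By Theorem~\ref{t1}, whp $rS_1\ge(1-2\gamma)N$ from then on. For large $p$ we thus have $S_1(p)>r^{-5/4}N$ whp, which leaves room for at most one jump by a factor of at least $r$.

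If moreover $\Phi(p)\in[\frac14,\frac34]$, then $S_1(p)\ge r^{-3/4}N$ and there is no such jump. On the other hand, a positive fraction of the nodes is isolated at $p$, so whp $S_1(p)<r^{-2a}N$ for some small $a>0$. If $\Phi(p)\in[-2a,-a]$, it follows that $S_1(p)\le r^{-1-a}N$. For large $p'$ we have $S_1(p')>r^{-1-a}N$ whp, so a jump occurs. By (b), both arcs have probability bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Use Lemma~\ref{crit} with $\eps<\eta$. It gives $c\kappa^{-1/2-3\eps}\le x\le C\kappa^{-1/2+3\eps}$. Solving $Nx_0^2=K_0\kappa(x_0)$ yields
\[
N^{3/4-\eps}\le x_0N\le N^{3/4+\eps}
\]
for fixed $K_0$ and large $N$. The history in the first claim is thus known at $\sigma_0$, and the steering argument applies unchanged. For the second claim, apply (\ref{good}) and (\ref{freeze}) without blocking, together with Theorem~\ref{t2}(a). Then let $N\to\infty$, followed by $K_0\to\infty$.
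\end{proof}

\section*{Discussion}

For small $f$, we have proved the non-self-averaging predicted in Ref.~\cite{source}, with a lower bound on $\Rv$ that is uniform over $p>p_c$. Theorem~\ref{t2}(a) also confirms, for these rules, the conjecture of Ref.~\cite{rwsub} that the giant cluster appears when the susceptibility diverges.

Two conclusions go beyond the earlier predictions. First, no interval of phases is excluded. Second, the staircase is not simply a magnified image of the critical state. For small $f$, the entire history up to sizes far above the mean-field critical scale $N^{2/3}$ does not determine it. The phase becomes fixed when triples of large clusters become frequent, which happens at $K(x)\sim1$. Under the scaling hypothesis with Fisher exponent $\tau_F$, the same proof places this crossover at $S_1\sim N^{(\tau_F-1)/(2\tau_F-3)}$.

The results have limits. We have not computed $f_0$, and the proof would give a very small value. For the values $f=0.1$, $0.5$ and $1$ used in the network simulations of Ref.~\cite{source}, Theorem~\ref{t1} is unconditional, but Theorem~\ref{t2} depends on (R). We do not treat $p=p_c$ or the lattice model. Nor do we show that the distribution of $\Phi$ converges. It may oscillate with $N$, as simulations suggest for related rules \cite{rwnsa}, and critical fluctuations may bias it.

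\section*{Supplementary Note 1: Intermediate cluster sizes}

We prove Lemma~\ref{decay}. Mass that passes through a size scale leaves some mass behind. Riordan and Warnke used this observation to prove continuity \cite{rwcont}. We iterate a quantitative version of it.

\emph{Claim.} There are $c_0>0$ and a power $A$ of $16$ with the following property. Let $k\ge Ak_0$ be a power of two, and suppose that $\mu_0^2+k\log^2N/N\le c_0\mu$. If $n_\ell\le\mu$ on $[0,t']$ for all powers of two $\ell\in[k/A,k]$, then $n_k\le\mu/2$ on $[0,t']$.

To deduce the lemma, note that $n_\ell\le u_{k_0}\le\mu_0$ on $[0,t']$ for all $\ell\ge k_0$. By induction, $n_\ell\le2^{-j}\mu_0$ for powers of two $\ell\in[A^jk_0,Rk_0]$, as long as $A^j\le R$. The condition on $\mu$ holds because $2^{-j}\mu_0\ge\mu_0/R$. This gives the lemma with $\omega=1/\log_2A$.

\paragraph{Test functions}
In the proof of the claim, $\ell$ is a power of two with $\ell_0:=A^{-1/2}k\le\ell\le\theta k/16$. We take $A$ large, so that $\theta\ell_0/8>k_0$. No other constant depends on $A$.

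Let $\varphi$ be a fixed Lipschitz function with values in $[0,1]$ that equals $1$ on $[\theta/2,2]$ and vanishes outside $[\theta/4,4]$. Put
\[
\psi^+(a)=2\min\big(1,(a/\ell-1)_+\big),\qquad
\psi^-(a)=\begin{cases}0,&a\le2\ell,\\ 1-(2\ell/a)^{1/2},&2\ell<a\le k,\\ 2,&a>k.\end{cases}
\]
Let $m=m_\ell$ and $H^\pm$ be the averages of $\varphi(|B_v|/\ell)$ and $\psi^\pm(|B_v|)$ over all nodes. Put $H=H_\ell=H^+-H^-$ and $P=T_{2\ell}-T_k$. Both $H^\pm$ increase with time, $H(0)=0$, and
\[
P\le H\le2P+2m .
\]
Our counters are the increments of $H^\pm$ and the decrements of $m$. Their additive error in Lemma~\ref{conc} is at most $e_0:=4k\log^2N/N\le4c_0\mu$.

\paragraph{Rates}
By hypothesis, clusters with sizes in $[\theta^2\ell/4,4\ell/\theta]$ contain at most $C\mu N$ nodes. So $m\le C\mu$, and by (G1) each cluster counted by $m$ undergoes direct mergers at rate at most $C\ell\mu$. A direct merger of sizes $a\ge b$ changes $H^+$ only if $\theta\ell/2<b\le2\ell$, and then by at most $Cb/N$. Direct mergers therefore decrease $m$, and increase $H^+$, at rate at most $C\ell\mu m$.

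An assisted merger changes $m$ or $H^+$ only if $a\ge\theta\ell/8$ and $b\le4\ell$. The change is at most $Cb/N$, since both test functions have Lipschitz constant $C/\ell$ and are constant above $4\ell$. By (G1), the total rate of change from these mergers is at most
\[
C\sum_{a\ge\theta\ell/8}\frac{aT_a}N\sum_{b\le4\ell}\frac{b^2}N\le C\mu_0^2\,\ell\mu ,
\]
where the sums run over clusters. Write $\tilde m=m+\mu_0^2\le C\mu$. Then
\begin{equation}\label{up}
\dot H^+\le C\ell\mu\tilde m,\qquad\text{and $m$ is lost at rate at most }C\ell\mu\tilde m .
\end{equation}

Next apply (\ref{cascade}) to the nodes in clusters with sizes in $(2\ell,k]$. Uncrowded bins contain at most $5k$ of them. For such a node, the gain in $\psi^-$ is at least $(2\ell)^{1/2}$ times the loss in $|B_v|^{-1/2}$. Hence
\begin{equation}\label{down}
\dot H^-\ge c\ell\,(P-5k/N)_+^2 .
\end{equation}

\paragraph{Step 1: $H\le C_1\mu$ on $[0,t']$}
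For a large constant $C'$, (\ref{up}) and (\ref{down}) give $\dot H^-\ge3\dot H^+$ whenever $H\ge C'\mu$. Apply Lemma~\ref{conc} from the last upward crossing of this level. It gives $H\le C'\mu+3e_0$.

\paragraph{Step 2: for some $c_1>0$, $m(t)\le c_1\mu$ implies $H(t)\le\mu/4$}
Let $U$ be the part of $[t-D/(\ell\mu),t]$ that lies in $[0,t]$, where $D$ is a large constant. By (\ref{up}) and Lemma~\ref{conc}, on a time interval of length $c/(\ell\mu)$ the supremum of $\tilde m$ is at most twice its final value plus $2e_0$. Iterating backwards gives $\sup_U\tilde m\le C_D(c_1+c_0)\mu$. Choose $c_1$ and $c_0$ small, given $D$. Then $m\le\mu/20$ on $U$, and $H^+$ increases on $U$ by at most $\mu/20$.

Suppose that $H(t)>\mu/4$. Then $H>\mu/5$ on all of $U$. So $U$ does not contain time $0$ and has full length, and $P\ge\mu/20$ on $U$. By (\ref{down}), $H^-$ increases on $U$ by at least $cD\mu-e_0$. By Step 1, this increase is at most $(C_1+1)\mu$. This is a contradiction for large $D$.

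\paragraph{Step 3: choice of scale}
Fix $t\le t'$, and sum $m_\ell(t)$ over the powers of two in $[A^{-1/4}k,\theta k/16]$. Each node is counted at most $C$ times, and for large $A$ all counted nodes lie in clusters with sizes in $(2\ell_0,k]$. The sum is thus at most $CH_{\ell_0}\le CC_1\mu$. The number of terms grows like $\log A$, so for large $A$ one of them is at most $c_1\mu$. For this $\ell$, Step 2 gives
\[
n_k\le\frac{2\ell}{k}\,n_{2\ell}+P\le\frac\mu8+\frac\mu4<\frac\mu2 .
\]
This proves the claim.\qed

\section*{Supplementary Note 2: The critical distribution for small $f$}

We prove Lemma~\ref{crit} by following the moments $M_q=N^{-1}\sum_B|B|^q$, as Janson and Spencer did for the Bohman--Frieze process \cite{js}. Here the moment equations do not close, and we control their error by a bootstrap. Put
\[
\xi=M_3/M_2,\qquad Q=M_2M_4/M_3^2 .
\]
Note that $M_2=\chi$, and that $\xi$ and $Q$ both lie in $[1,M_4]$. We work on $\G$ with $\vartheta=\eps/2$. Up to time $t_*$ we have $S_1\le(N\chi)^{1/2}=o(N)$. Almost all steps are then mergers, so whp $t_*<7$.

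\paragraph{Moment equations}
Sample two clusters independently, choosing $B$ with probability $|B|^2/(N\chi)$. Denote their sizes by $a,b$, and write $\mathsf E$ and $\mathsf P$ for this sampling. Then $\mathsf Ea=\xi$, $\mathsf Ea^2=Q\xi^2$, and $w_k=\chi\,\mathsf E\min(1,k/a)$.

Write the merger rate of the two clusters as $\pi ab/N$, with $\pi=0$ if they coincide. By (G1), $\pi\le1$. Define the defect
\[
d=\mathsf E[(1+a/\xi)(1-\pi)] .
\]
A merger adds $((a+b)^q-a^q-b^q)/N$ to $M_q$. Summing over pairs gives
\begin{equation}\label{mom}
1-d\le\frac{\dot M_2}{\chi M_2}\le1,\qquad 1-d\le\frac{\dot M_3}{3\chi M_3}\le1,\qquad \frac{\dot M_4}{\chi M_4}\le4+\frac3Q .
\end{equation}

We bound $d$ in three parts. Coinciding clusters contribute at most $2S_1^2/(N\chi)$.

If the clusters differ and $\min(a,b)\ge2f\max(a,b)$, they merge whenever the third node lies in a cluster of size at most $\min(a,b)/2$. So $1-\pi\le T_{a/2}+T_{b/2}$. Since $T_{a/2}$ decreases with $a$, we have $\mathsf E[aT_{a/2}]\le\xi\,\mathsf ET_{a/2}$. This case therefore contributes at most $4\,\mathsf ET_{a/2}\le4(T_k+2k/\chi)$, for any $k$. Take $k=k_\gamma$ from (RW2) with $\gamma=\eps/40$, and put $\chi_0=40k_\gamma/\eps$. Whp the contribution is at most $0.4\eps$ whenever $t\le t_*$ and $\chi\ge\chi_0$.

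In the remaining case, one size exceeds $\xi/\sqrt f$ or one is less than $2\sqrt f\xi$. Bounding the first possibility by Markov's inequality, we obtain at those times
\begin{equation}\label{defect}
d\le\frac{2S_1^2}{N\chi}+0.4\eps+(Q+5)\sqrt f+3\,\mathsf P(a<2\sqrt f\xi).
\end{equation}

Let $t_0$ be the first time with $\chi\ge\chi_0$. Let $\zeta$ be the minimum of $t_*$, $7$, and the first time at which
\[
\text{(A)}\quad S_1^4>N^{0.96}M_4\qquad\text{or}\qquad\text{(B)}\quad\chi\ge\chi_0\ \text{ and }\ d>\eps .
\]
We show that whp neither (A) nor (B) holds at $\zeta$. Until the conclusion, all times are at most $\zeta$.

For $q=2,3,4$ we have $S_1^q/M_q\le S_1^4/M_4$. So, up to and including time $\zeta$, the relative jumps of $M_q$ are at most $16N^{-0.04}$. Use the increments of $\log M_q$ as counters, setting them to zero in states that satisfy (A). Put $Y(t)=\int_0^t\chi$, and let $\Delta$ denote the increment over any subinterval of $[t_0,\zeta]$. Lemma~\ref{conc} and (\ref{mom}) give, up to uniform additive errors $o(1)$,
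\begin{equation}\label{logs}
\Delta\log\chi,\ \tfrac13\Delta\log M_3\in\big[(1-2\eps)\Delta Y,\ (1+\eps)\Delta Y\big],\qquad
\Delta\log M_4\le(1+\eps)\int\Big(4+\frac3Q\Big)dY .
\end{equation}
The upper bounds hold from time $0$. With the same errors, it follows that
\begin{equation}\label{xi}
|\Delta\log\xi-2\Delta\log\chi|\le10\eps\,\Delta\log\chi,\qquad
\Delta\log Q\le\int\Big(\frac3Q-1+20\eps\Big)dY .
\end{equation}
Also $\chi(t)\ge(1-o(1))\chi(s)e^{(1-2\eps)(Y(t)-Y(s))}$. Integrating this inequality for $Y'=\chi$ gives
\begin{equation}\label{left}
\zeta-s\le(1+3\eps)/\chi(s)\qquad(t_0\le s\le\zeta).
\end{equation}

\paragraph{The moment ratio stays bounded}
Let $t_1$ be the first time with $\chi\ge\chi_1:=\chi_0e^{300\chi_0}$. By (\ref{logs}) and $\zeta\le7$, we have $M_4\le e^{50\chi_0}$ up to $t_0$, and $M_4\le C_2:=e^{50\chi_1}$ up to $t_1$.

While $Q\ge4$, (\ref{xi}) gives $\Delta\log Q\le-\Delta Y/5+o(1)$. If $t_1\le\zeta$, then $Y(t_1)-Y(t_0)>250\chi_0$, so $Q$ falls below $4$ by time $t_1$. After that it cannot rise to $5$. Thus $Q\le C_2$ always, and $Q\le5$ from $t_1$ on. The constant $C_2$ does not depend on $f$.

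\paragraph{Truncated susceptibilities saturate}
For an integer $k\ge C_2$, let $s_k$ be the first time with $\xi\ge4k$, and suppose that $s_k\le\zeta$. Then $s_k>t_1$ and $\xi(s_k)\le5k$. At that time the Paley--Zygmund inequality gives $\mathsf P(a>\xi/2)\ge1/(4Q)\ge1/20$. Jensen's inequality gives $\mathsf E\min(1,k/a)\ge\mathsf E[k/(k+a)]\ge1/6$. Hence
\[
\tfrac16\chi(s_k)\le w_k(s_k)\le\tfrac{39}{40}\chi(s_k).
\]
By (\ref{ugrow}), $w_k(t)\le w_k(s_k)+(1+\eps)\int_{s_k}^tw_k^2+2k^2\log^2N/N$. The last term is $o(w_k(s_k))$, because $k^2\le S_1^2\le4N^{0.96}\chi$ at time $s_k$. Comparison with $y'=(1+\eps)y^2$, together with (\ref{left}), yields
\[
\frac1{w_k(t)}\ge\frac{40/39-(1+\eps)(1+3\eps)-o(1)}{\chi(s_k)}\ge\frac1{50\chi(s_k)} .
\]
We conclude that
\begin{equation}\label{sat}
\tfrac16\chi(s_k)\le w_k(t)\le50\chi(s_k)\qquad(s_k\le t\le\zeta).
\end{equation}

\paragraph{Exclusion of (B)}
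At time $\zeta$, put $y=2\sqrt f\xi$. If $y\le1$, then $\mathsf P(a<y)=0$. Otherwise take $k=\lceil C_2y\rceil\le4C_2\sqrt f\xi$. For small $f$ we have $5k\le\xi$, so $s_k\le\zeta$. By (\ref{sat}) and (\ref{xi}),
\[
\mathsf P(a<y)\le\frac{w_k}\chi\le\frac{50\chi(s_k)}{\chi}\le100\Big(\frac{5k}\xi\Big)^{1/3}\le100\,(20C_2\sqrt f)^{1/3}.
\]
Insert this and $Q\le C_2$ into (\ref{defect}), whose first term is $o(1)$. For $f$ sufficiently small, $\chi\ge\chi_0$ implies $d<\eps$. This is the only use of the smallness of $f$.

\paragraph{Exclusion of (A)}
By (\ref{logs}) and (\ref{xi}), on $[0,\zeta]$ we have
\[
\max(\chi,\xi)\le Ce^{2.01Y},\qquad e^Y\le C\chi^{1.001},\qquad M_4\ge\chi\xi^2\ge c\chi^{4.98}.
\]
Take $q=400$. By (G1) and the log-convexity of moments, $\dot M_q\le q\chi M_q+2^qM_3M_{q-1}$. Using $M_{q-1}\le M_q/z+z^{q-3}\chi$ with $z=2^q\xi$, we get
\[
\dot M_q\le(q+1)\chi M_q+C\chi^2\xi^{q-2}.
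\]
Stop $X=M_qe^{-2.01qY}$ at $\zeta$, or earlier if the bound on $\max(\chi,\xi)$ fails. The stopped process is nonnegative and has drift at most $C$, for a time of at most $7$. By optional stopping, it reaches $N$ with probability at most $C/N$. Since $S_1^q\le NM_q$, whp
\[
S_1\le N^{2/q}e^{2.01Y}\le CN^{0.005}\chi^{2.02}
\]
on $[0,\zeta]$. As $\chi\le2N^{0.3}$, this gives $S_1^4/M_4\le CN^{0.02}\chi^{3.1}\le CN^{0.95}$, which excludes (A).

\paragraph{Conclusion}
Whp $\zeta=t_*$, and then $\xi(t_*)\ge N^{0.59}$ by (\ref{xi}). For integers $C_2\le k\le k'\le N^{0.55}$, (\ref{sat}) shows that $w_{k'}/w_k$ at time $t_*$ is within a constant factor of $\chi(s_{k'})/\chi(s_k)$. By (\ref{xi}), this ratio lies between $c(k'/k)^{1/2-3\eps}$ and $C(k'/k)^{1/2+3\eps}$. The bounds extend to all real $1\le k\le k'\le N^{0.55}$, because $w_k$ increases and $w_k/k$ decreases with $k$.

Finally, (RW1) gives $t_*>s$ whp for every $s<6p_c$. For $s>6p_c$ it gives $\chi(s)\to\infty$ in probability, so $(t_*-s)_+\to0$ by (\ref{left}). Hence $t_*\to6p_c$ in probability.\qed

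\end{document}
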